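# Semi-random ergodic averages converge pointwise at every polynomial sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Select each positive integer $k$ independently with probability $k^{-b}$, and let $b_n$ be the $n$-th selected integer. We prove that for every $0<b<1$, almost surely, the averages $\frac1N\sum_{n\le N}f(T^nx)g(S^{b_n}x)$ converge almost everywhere for all commuting measure-preserving $T,S$ and all bounded $f,g$. Frantzikinakis, Lesigne and Wierdl predicted this and proved it for $b<1/14$. The theorem also covers coin flipping and return times to shrinking targets. Moreover, $n$ may be replaced by an independent random sequence of exponent $a<1/2$, which solves Problem 33 of Frantzikinakis whenever one of the two exponents is below $1/2$.

## 1. Introduction

Let $(U_k)_{k\ge1}$ follow one of two models.

- **(I)** The $U_k$ are independent and uniform on $[0,1]$.
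- **(R)** $U_k=r^ky \bmod 1$, where $r\ge2$ is an integer and $y$ is uniform on $[0,1]$.

A *random sequence of exponent* $b\in(0,1)$ is the increasing enumeration of $\{k:U_k<k^{-b}\}$ in either model. Its $n$-th term has order $n^{1/(1-b)}$. A *random sequence of exponent* $0$ is the enumeration of $\{k:U_k<\sigma\}$ in model (I), for a fixed $\sigma\in(0,1)$.

We study the averages
$$\frac1N\sum_{n=1}^N f(T^{a_n}x)\,g(S^{b_n}x),\tag{1.1}$$
where $T,S$ commute and $(b_n)$ is a random sequence of exponent $b$. They are called *semi-random* when $a_n=n$.

### Previous results

Frantzikinakis, Lesigne and Wierdl [5] proved pointwise convergence of the semi-random averages in model (I) for $0<b<1/14$. They wrote that every exponent below $1$ is expected to work, "but it seems that new techniques are needed". In [6] they reached $b<1/2$ in the special case $T=S$, and posed the coin-flipping case $\sigma=1/2$ as an unsolved problem. To my knowledge, even mean convergence was open for $b\ge1/2$.

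Donoso, Mondal and Saavedra-Araya [3] extended the range $b<1/14$ to certain dependent models, including $U_k=2^{\lfloor k^c\rfloor}y\bmod1$ with $c>1$. They asked about model (R) with $r=2$ and $b<1/2$ [3, Question 1.11].

The case of two independent random sequences is Problem 33 of Frantzikinakis [4]. According to [3], even simple cases were not understood, either in the mean or pointwise.

### New results

**Theorem 1.1.** *Let $(b_n)$ be a random sequence of any exponent $b\in[0,1)$. Let $(a_n)$ be either $a_n=n$, or a random sequence of exponent $a\in[0,1/2)$ independent of $(b_n)$. Almost surely the following holds. For every probability space $(X,\mu)$, all commuting measure-preserving $T,S\colon X\to X$, and all $f,g\in L^\infty(\mu)$, the averages (1.1) converge almost everywhere, hence in $L^2$, to*
$$\mathbb E(f\mid\mathcal I(T))\cdot\mathbb E(g\mid\mathcal I(S)).$$

Here $\mathcal I(T)$ is the $\sigma$-algebra of $T$-invariant sets. The theorem gives:

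1. the full range of exponents predicted in [5];
2. a positive answer to the coin-flipping problem of [6] (so, contrary to a remark there, the product formula does not require density zero);
3. a positive answer to [3, Question 1.11], for all $b<1$;
4. by symmetry, a solution of [4, Problem 33] whenever $\min(a,b)<1/2$.

As in [5], Chu's inequality $\int\phi\,\mathbb E(\phi|\mathcal X_1)\mathbb E(\phi|\mathcal X_2)\ge(\int\phi)^3$ for bounded $\phi\ge0$ [2, Lemma 1.6] and the correspondence principle give a combinatorial consequence.

**Corollary 1.2.** *For these sequences, almost surely every $E\subset\mathbb Z^2$ satisfies*
$$\liminf_{N\to\infty}\frac1N\sum_{n\le N}\bar d\big(E\cap(E-(a_n,0))\cap(E-(0,b_n))\big)\ge\bar d(E)^3 .$$

We do not settle Problem 33 when both exponents are at least $1/2$. Nor do we treat the sequences of superpolynomial growth included in the semi-random conjecture of [6].

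### Method

Regard $f$ as an array on $\mathbb Z^2$, cut into short horizontal rows. If the theorem fails, then for $n$ in a short window the row at height $y+b_n$ can be partly predicted from a few fixed rows. We show that these predictions can be composed, so that a few rows also predict the row at height $y+b_{n_1}+\dots+b_{n_s}$. For a bounded $s$, these sums are spread over a whole interval, whatever the exponent $b$. Thus $f$ correlates with a member of a small deterministic family of patterns, and a union bound excludes this.

Union bounds over small families were used for random averages in [6]. Our composition step is modelled on the concatenation theorems of Tao and Ziegler [8]. The prediction procedure is a sampled energy-increment argument in the spirit of Frieze and Kannan [7]. We also use the standard device of replacing a function by a dual function.

### Notation

We write $[q]=\{0,\dots,q-1\}$, $e(t)=e^{2\pi it}$ and $Tf=f\circ T$. Uniform averages are written $\mathbb E_{n\in I}$, while $\mathbf P,\mathbf E$ refer to the random sequences. Constants $C,c>0$ may depend on the laws of the sequences.

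Besides the Chernoff and Azuma inequalities, we use the matrix Azuma inequality [9, Theorem 7.1, applied to Hermitian dilations]. If $Y_1,\dots,Y_k$ are $d_1\times d_2$ matrix martingale differences of operator norm at most $1$, then
$$\Pr\Big(\Big\|\frac1k\sum_i Y_i\Big\|\ge\lambda\Big)\le(d_1+d_2)e^{-\lambda^2k/8}.\tag{1.2}$$
In particular, the expected norm is $O(\sqrt{\log(d_1+d_2)/k})$.

## 2. Probabilistic estimates

Put $\alpha=a/(1-a)<1$, with $\alpha=0$ if $a_n=n$. Put
$$\beta=\frac b{1-b},\qquad\varepsilon=\frac{1-\alpha}{1000},\qquad s=\Big\lceil\frac{5(\beta+2)}\varepsilon\Big\rceil .$$
From now on $N$ is a power of $2$, and
$$A=\lceil N^\alpha\rceil,\qquad B=\lceil N^\beta\rceil,\qquad\Lambda=\lceil\log^3N\rceil .$$
Let $L$ be the largest power of $4$ not exceeding $N^\varepsilon$. The letter $P$ denotes either $L^{1/2}$ or $L^{20}$, so $P\le N^{1/50}$.

**Lemma 2.1.** *The sequence $(b_n)$ is adapted to a filtration $(\mathcal F_n)$ such that almost surely, for all large $N$ and all $n\in[N,2N]$:*

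*(i) $b_n\asymp NB$ and $b_{n+\Lambda}-b_n\asymp B\Lambda$.*

*(ii) For all $\phi\colon\mathbb Z^2\to[-1,1]$ and all integers $|i|\le P^{1/10}$, $|t|\le BP^{1/10}$,*
$$\Big|\mathbf E\Big[\sum_{j=1}^P\big(\phi(j+i,b_{n+j}-b_n+t)-\phi(j,b_{n+j}-b_n)\big)\,\Big|\,\mathcal F_n\Big]\Big|\le CP^{4/5}.$$

*The same holds for a random $(a_n)$, with $A$ in place of $B$.*

*Proof.* Let $\sigma_k$ be the threshold ($k^{-b}$ or $\sigma$), and let $X_k=1_{U_k<\sigma_k}$. In model (R), let $d_k$ be the base-$r$ digits of $y$, so that $U_k=0.d_{k+1}d_{k+2}\dots$. In model (I), call $d_{k+1}:=U_k$ a digit, and ignore all rounding below.

(i) Given a power $K$ of $2$, let $D=\lceil5\log_2K\rceil$. Round $\sigma_k$ down to a multiple of $r^{-D}$ for $K\le k\le4K$. This changes some $X_k$ with probability $O(K^{-4})$, and makes the $X_k$ independent within each residue class modulo $D$.

Apply Chernoff's inequality in each class, and then Borel–Cantelli. Almost surely, for large $K$, every interval $J\subset[K,4K]$ with $|J|\ge K^b\log^{5/2}K$ contains $\asymp|J|K^{-b}$ selected integers. This gives (i).

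(ii) Reveal the digits in order until they determine $b_1,\dots,b_n$, and let $\mathcal F_n$ be the $\sigma$-algebra at this stopping time. Now put $D=\lceil5\log_2b_n\rceil$. By Borel–Cantelli, the stopping time is at most $b_n+D$ for large $n$. Condition on $\mathcal F_n$, and translate positions so that $b_n$ becomes $0$.

At a cost $O(|i|)$, we may assume that $\phi$ is supported on $1\le j\le P$ and sum over all $j\ge1$. We must then show that
$$\mathbf E\sum_{k\ge1}X_k\,\phi(i+X_1+\dots+X_k,\;k+t)\tag{2.1}$$
is independent of $(i,t)$ up to $O(P^{4/5})$. Sums of this form have at most $P$ nonzero terms.

*A stationary model.* Let $\tau\asymp1/B$ be the threshold at position $0$, rounded down to a multiple of $r^{-D}$. Keep the digits at positions greater than $D$, and put fresh independent digits at all other positions of $\mathbb Z$. With these digits and the constant threshold $\tau$, define a stationary process $(X'_k)_{k\in\mathbb Z}$. Each $X_k'$ depends only on the digits at $k+1,\dots,k+D$.

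Outside an event of probability $O(P^4/N)$:

- $X_k=X_k'$ for $D<k\le BP^2$, since the thresholds there differ by $O(\tau P^2/N)$;
- at least $2P$ of these variables equal $1$;
- $X_1,\dots,X_D$ are determined by the digits up to position $2D$.

Set $K=\lceil BP^{4/5}\rceil$ and
$$\Theta(Y,t)=\mathbf E\sum_{k>3K}X'_k\,\phi(Y+X'_1+\dots+X'_k,\;k+t).$$
Then (2.1) equals $\Theta(Y,t)+O(P^{4/5})$ for an integer random variable $Y$ with $|Y|\le|i|+D$, determined by the old and fresh digits up to position $2D$.

By stationarity, $\Theta(0,t)=\Theta(Y_t,0)+O(P^{1/10})$, where $Y_t$ is, up to sign, the sum of the $X_k'$ between $0$ and $t$. Note that $\mathbf E|Y_t|=O(P^{1/10})$. It therefore suffices to prove
$$|\Theta(Y,t)-\Theta(0,t)|\le C\sqrt D\,P^{3/5}\,\mathbf E|Y|\tag{2.2}$$
for every integer $Y$ determined by the digits up to position $K/2$.

*Hidden fair coins.* We construct a $\sigma$-algebra $\mathcal G$ and a $\mathcal G$-measurable set $\mathcal J\subset(K,2K]$ such that:

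- $Y$ and all $X_k'$ with $k\notin\mathcal J$ are $\mathcal G$-measurable;
- given $\mathcal G$, the $X_k'$ with $k\in\mathcal J$ are independent fair coins;
- $|\mathcal J|$ is binomial, with mean at least $cP^{4/5}/D$.

This proves (2.2). Indeed, shifting $\mathrm{Bin}(m,1/2)$ by $Y$ changes its law by $O(|Y|/\sqrt{m+1})$ in total variation, and $\mathbf E(|\mathcal J|+1)^{-1}\le1/\mathbf E|\mathcal J|$.

In model (I), let $\mathcal J$ consist of those $k\in(K,2K]$ with $|U_k-\tau|<\min(\tau,1-\tau)$. Let $\mathcal G$ reveal $\mathcal J$ and all digits other than the $U_k$ with $k\in\mathcal J$.

In model (R), let $z=\lfloor\log_r(1/\tau)\rfloor$. Then $X_k'=1$ forces $d_{k+1}=\dots=d_{k+z}=0$. For each multiple $k$ of $3D$ in $(K+1,2K]$, consider the event
$$X'_k=1,\quad d_k\in\{0,1\},\quad d_{k-1}=1,\quad d_{k-D}\dots d_{k-2}\text{ has no }z\text{ consecutive zeros}.$$
These events are independent and have a common probability at least $c\tau$. On such an event, $X'_{k-1}=1_{d_k=0}$, and flipping $d_k$ affects neither the event nor any other $X'_l$. Let $\mathcal J$ consist of the corresponding positions $k-1$. Let $\mathcal G$ reveal $\mathcal J$ and all digits except these $d_k$. ∎

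Write $p_n=(a_n,b_n)$ and
$$\mathcal T_P=\{t\in\mathbb Z^2:|t_1|\le AP^{1/10},\ |t_2|\le BP^{1/10}\}.$$
If both sequences are random, let $(\mathcal F_n)$ now denote the product filtration. Let $\lambda_n$ be the conditional law of $p_{n+j}-p_n$ given $\mathcal F_n$, with $j$ uniform in $\{1,\dots,P\}$. Almost surely, for large $N$,
$$\|\lambda_n-\lambda_n(\cdot-t)\|_{\ell^1}\le CP^{-1/5}\qquad(N\le n\le2N,\ t\in\mathcal T_P).\tag{2.3}$$
For $a_n=n$ this is (ii). For two random sequences, shift one coordinate at a time, conditioning on the other sequence and applying (ii) with $i=0$.

By (i), there is a deterministic integer $C_0$ such that, for large $N$,
$$a_{n+j}-a_n<C_0Aj,\quad b_{n+j}-b_n<C_0Bj\qquad(j\ge\Lambda,\ N\le n<n+j\le2N).\tag{2.4}$$

A *$P$-block* is an interval $(n_0,n_0+P^2]\subset(N,2N]$ with $P^2\mid n_0$. For functions on $\mathbb Z^2$, one of them finitely supported, put
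$$\mathcal C_{(i,j)}(h,f,g)=\sum_{x,y}h(x,y)f(x+i,y)g(x,y+j).$$

**Lemma 2.2.** *For each $N$ and $P$, fix a deterministic rectangle $\mathcal R=[q_1]\times[q_2]$ with $q_1\ge C_0AP^2$, $q_2\ge C_0BP^2$ and $|\mathcal R|\le N^{O(1)}$. Fix also a deterministic family $\mathcal V$ of functions $\mathbb Z^2\to[-1,1]$ supported in $\mathcal R$, with $\log|\mathcal V|\le N/P^3$. Almost surely, for all large $N$ and all $t\in\mathcal T_P$:*

*(a) For every $P$-block $J$ and every $\xi\in\mathbb R^2$,*
$$|1-e(\xi\cdot t)|\,|\mathbb E_{n\in J}e(\xi\cdot p_n)|\le CP^{-1/5}.$$

*(b) For every union $I$ of $P$-blocks and all $h,f,g\colon\mathbb Z^2\to[-1,1]$ with $h\in\mathcal V$ or $f\in\mathcal V$,*
$$\Big|\sum_{n\in I}(\mathcal C_{p_n+t}-\mathcal C_{p_n})(h,f,g)\Big|\le CNP^{-1/5}|\mathcal R|.$$

*Proof.* Let $\mathcal M(p)$, $p\in\mathbb Z^2$, be deterministic matrices of a common size $N^{O(1)}$ and norm at most $1$. For a block $J=(n_0,n_0+P^2]$, put
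$$\Delta_J=\big\|\mathbb E_{n\in J}\big(\mathcal M(p_n-p_{n_0}+t)-\mathcal M(p_n-p_{n_0})\big)\big\|.$$
Split $J$ into $P$ intervals $(n_1,n_1+P]$. From the average over each, subtract its conditional expectation given $\mathcal F_{n_1}$. By (2.3),
$$\Delta_J\le Y_J+CP^{-1/5},$$
where $Y_J$ is the norm of an average of $P$ martingale differences of norm at most $4$. By (1.2), for large $N$,
$$\mathbf P(Y_J>P^{-1/5}\mid\mathcal F_{n_0})\le e^{-\sqrt P}.\tag{2.5}$$

For (a), take $\mathcal M(p)=e(\xi\cdot p)$. Apply (2.5) to all $J$, all $t$, and all $\xi$ in a grid of mesh $N^{-\beta-2}$ in $[0,1]^2$. Borel–Cantelli gives the bound on the grid, and (2.4) extends it to all $\xi$.

For (b), note that (2.5) gives $\mathbf E(Y_J\mid\mathcal F_{n_0})\le2P^{-1/5}$. Azuma's inequality over the $N/P^2$ blocks yields
$$\mathbf P(\mathbb E_JY_J>3P^{-1/5})\le\exp(-cN/P^{12/5}).\tag{2.6}$$

Fix a member of $\mathcal V$ in the $h$ or $f$ slot. For $|i|\le2q_1$ and $|j|\le2q_2$, the form $\mathcal C_{(i,j)}$ is bilinear in the other two functions and has norm at most $1$ on $\ell^2(\mathcal R^*)$, where $\mathcal R^*=[-2q_1,3q_1)\times[-2q_2,3q_2)$. Let $\mathcal M(i,j)$ be its matrix, and put $\mathcal M=0$ for other $(i,j)$.

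Adding $p_{n_0}$ to $(i,j)$ amounts to translating the two free functions. Hence, by (2.4), the block $J$ contributes at most $25|\mathcal R|P^2\Delta_J$ to the sum in (b). Now use (2.6), a union bound over $\mathcal V$, the slot and $t$, and Borel–Cantelli. ∎

A *window* is an $L^{1/2}$-block $W=(n_W,n_W+L]$. Put
$$q=C_0AL,\qquad M=C_0BL,$$
and for $n\in W$ put
$$a'_n=a_n-a_{n_W}\in[q],\qquad b'_n=b_n-b_{n_W}\in[M].$$
Almost surely, for large $N$, every window satisfies
$$\int_0^1|\mathbb E_{n\in W}e(\xi a'_n)|^{2s}d\xi\le\frac{C_1\Lambda}q,\qquad\int_0^1|\mathbb E_{n\in W}e(\xi b'_n)|^{2s}d\xi\le\frac{C_1\Lambda}M,\tag{2.7}$$
with a constant $C_1$.

To prove the first bound, take $|\xi|\le1/2$. If $|\xi|>1/(2A)$, part (a) with $t=(\lfloor1/(2|\xi|)\rfloor,0)$ bounds the integrand by $CL^{-s/5}=O(N^{-\beta-2})$. If $|\xi|\le1/(2A)$, then $|\mathbb E_{j\in[A]}e(j\xi)|\ge2/\pi$. By Parseval, this range contributes at most a constant times the largest atom of the law of $a_n'+j$, with $n\in W$ and $j\in[A]$ uniform. That atom is at most $\Lambda/(AL)$ by Lemma 2.1(i). The second bound is proved in the same way.

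## 3. Prediction from few samples

This section is deterministic.

Give $\mathbb R^{[q]}$ the inner product $\langle v,w\rangle=\mathbb E_xv(x)w(x)$. A kernel $\kappa$ acts by $(\kappa v)(x)=\mathbb E_{x'}\kappa(x,x')v(x')$. Write $v^{\otimes2}$ for the kernel $v(x)v(x')$, and $\preceq$ for the positive semidefinite order. By Jensen's inequality,
$$(\mathbb Ev)^{\otimes2}\preceq\mathbb E\,v^{\otimes2}.\tag{3.1}$$

A kernel is *normalized* if it is symmetric and positive semidefinite, with entries in $[-1,1]$. It then has trace at most $1$, so $0\preceq\kappa\preceq\mathrm{Id}$. If $w^{\otimes2}\preceq K\kappa$ with $\kappa$ normalized, then $\|w\|_\infty^2\le K$.

Fix any *profile* $(a'_n)_{n\in[L]}\in[q]^L$. Let $\mathfrak K$ be the set of families $(\kappa_n)_{n\in[L]}$ of normalized kernels with the following property. For every $t$, the function
$$(x,n)\mapsto\kappa_n(x,x+t),$$
taken to be $0$ when $x+t\notin[q]$, is a convex combination of functions
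$$\phi(x)\psi(x+a'_n),\qquad\phi\colon[q]\to[-1,1],\quad\psi\colon[2q]\to[-1,1].$$
The set $\mathfrak K$ is compact and convex, and contains $0$.

The next lemma finds the $\mathfrak K$-structure of an arbitrary family of kernels after reading only a few of its members.

**Lemma 3.1.** *Let $R\ge1$ be an integer and put $m_R=\lceil R^6\log2q\rceil$. Call an element of $[R]\times[L]^{Rm_R}$ a seed. For each seed $\varsigma$ there is a map $\operatorname{Pred}_\varsigma$ from families $\rho=(\rho_n)_{n\in[L]}$ of normalized kernels to $\mathfrak K$, with two properties.*

1. *$\operatorname{Pred}_\varsigma(\rho)$ depends only on those $\rho_n$ whose index is listed in $\varsigma$.*
2. *For every $\rho$, writing $\hat\kappa=\operatorname{Pred}_\varsigma(\rho)$ and $G_n=(\mathrm{Id}+R\hat\kappa_n)^{-1}$,*
$$\mathbb E_\varsigma\max_{\kappa\in\mathfrak K}\mathbb E_{n}\operatorname{tr}(\kappa_nG_n\rho_nG_n)\le C/R.\tag{3.2}$$

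*Proof.* Write $\varsigma=(i_*,(n_{ij})_{i\in[R],j\in[m_R]})$. Define $\kappa^0,\dots,\kappa^{R-1}\in\mathfrak K$ recursively as follows. Put
$$G^i_n=\Big(\mathrm{Id}+\sum_{i'<i}\kappa^{i'}_n\Big)^{-1},\qquad\sigma^i_n=G^i_n\rho_nG^i_n,$$
and let $\kappa^i$ be the lexicographically first maximizer in $\mathfrak K$ of
$$\hat\ell_i(\kappa)=\mathbb E_j\operatorname{tr}(\kappa_{n_{ij}}\sigma^i_{n_{ij}}).$$
The output is $\hat\kappa=R^{-1}\sum_{i<i_*}\kappa^i\in\mathfrak K$. Property 1 follows by induction on $i$.

Put $\ell_i(\kappa)=\mathbb E_n\operatorname{tr}(\kappa_n\sigma^i_n)$. We first compare $\hat\ell_i$ with $\ell_i$. The identity $G_n^i=\mathrm{Id}-\sum_{i'<i}\kappa_n^{i'}G_n^i$ gives $\|G^i_nv\|_\infty\le R\|v\|_\infty$. Hence the entries of $\sigma_n^i$ are bounded by $R^2$.

For $|t|<q$, let $H_{t,n}$ be the $q\times2q$ matrix with entry $\sigma_n^i(x,x+t)$ at $(x,x+a_n')$ and zeros elsewhere. Its ordinary operator norm is at most $R^2$. By the definition of $\mathfrak K$,
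$$\max_{\mathfrak K}|\hat\ell_i-\ell_i|\le\frac{\sqrt2}q\sum_{|t|<q}\big\|\mathbb E_jH_{t,n_{ij}}-\mathbb E_nH_{t,n}\big\|.$$
The matrices $H_{t,n}$ depend only on the earlier samples. By (1.2), the right side has mean $O(R^2\sqrt{\log(2q)/m_R})=O(1/R)$. Therefore
$$\mathbb E_\varsigma\max_{\mathfrak K}\ell_i\le\mathbb E_\varsigma\,\ell_i(\kappa^i)+O(1/R).\tag{3.3}$$

Next, $\mathrm{Id}-(\mathrm{Id}+H)^{-1}\succeq H/2$ whenever $0\preceq H\preceq\mathrm{Id}$. Taking $H=(G_n^i)^{1/2}\kappa_n^i(G_n^i)^{1/2}$ gives
$$G_n^i-G_n^{i+1}\succeq\tfrac12G_n^i\kappa_n^iG_n^i .$$
Take the trace against $\rho_n$ and telescope to obtain $\sum_{i<R}\ell_i(\kappa^i)\le2$. Averaging (3.3) over $i$ proves (3.2). ∎

### Libraries

Put $R_*=N^{\varepsilon/(10s)}$. For $0\le k\le s$ we define a finite set $\mathcal L_k$ of arrays $(\rho_{\mathbf n})_{\mathbf n\in[L]^k}$ of normalized kernels.

- $\mathcal L_0$ consists of the kernels $v^{\otimes2}$, where $v$ has entries in $[-1,1]\cap N^{-1}\mathbb Z$.
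- $\mathcal L_{k+1}$ consists of the arrays
$$(\mathbf n,n)\longmapsto\Big(\operatorname{Pred}_\varsigma\big((\rho^m_{\mathbf n})_{m\in[L]}\big)\Big)_n,$$
where $R\le R_*$, $\varsigma$ is a seed for $R$, and $\rho^m\in\mathcal L_k$ for each $m\in[L]$.

An array in $\mathcal L_{k+1}$ is determined by $R$, $\varsigma$ and at most $2R_*^7\log2q$ members of $\mathcal L_k$. So for large $N$ we have $\log|\mathcal L_{k+1}|\le N^{\varepsilon/s}\max(1,\log|\mathcal L_k|)$, and hence
$$\log|\mathcal L_s|\le N^{\alpha+3\varepsilon}.$$

We apply Lemma 2.2 to the following two families.

**The family $\mathcal V_1$.** Here $P=L^{1/2}$ and $\mathcal R_1=[q]\times[sM]$. Choose any profiles $(a_n')\in[q]^L$ and $(b_n')\in[M]^L$, any $\rho$ in the library $\mathcal L_s$ of the first profile, and any $x'\in[q]$. For a tuple $\mathbf n$ write $b'_{\mathbf n}=\sum_ib'_{n_i}$. Define
$$v(x,y)=\mathbb E_{\mathbf n\in[L]^s:\ b'_{\mathbf n}=y}\ \rho_{\mathbf n}(x,x'),$$
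with $v=0$ where the average is empty. Let $\mathcal V_1$ contain all such $v$. Then $\log|\mathcal V_1|\le N^{\alpha+4\varepsilon}$.

**The family $\mathcal V_2$.** Here $P=L^{20}$ and $\mathcal R_2=[C_0AP^2]\times[C_0BP^2]$. The family consists of all $\{0,1\}$-valued functions of $(x,\lfloor y/B\rfloor)$ on $\mathcal R_2$. Then $\log|\mathcal V_2|\le C_0^2AP^4$.

Both families are deterministic. Since $\alpha+140\varepsilon<1$, both satisfy $\log|\mathcal V|\le N/P^3$ for large $N$. This is where the hypothesis $a<1/2$ is needed.

## 4. The main estimate

Fix a realization for which Lemma 2.1 holds and Lemma 2.2 holds for $\mathcal V_1$ and $\mathcal V_2$. In this section, $T$ and $S$ are the coordinate shifts on $\mathbb G=(\mathbb Z/Q\mathbb Z)^2$, and $\mu$ is the uniform probability measure.

**Proposition 4.1.** *For every integer $l\ge0$ and every $\delta>0$ there is $c>0$ such that the following holds for all large $N$ and all $Q$. Let $I$ be one of the $2^l$ equal intervals partitioning $(N,2N]$. Let $f,g_0$ be real functions on $\mathbb G$ with $|f|\le1$ and $|g_0|\le1/2$, and put $g=Sg_0-g_0$. Then*
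$$\mu\big\{|\mathbb E_{n\in I}T^{a_n}f\cdot S^{b_n}g|>\delta\big\}\le N^{-c}.$$

*Proof.* Suppose not. Then along a sequence $N\to\infty$ there are examples in which this set $E$ has measure $N^{-o(1)}$. We work along that sequence.

Call a quantity *moderate* if it is at most $N^{o(1)}$, and *negligible* if it is $O(N^{-c})$ for some $c>0$. A moderate multiple of a negligible quantity is negligible. All such bounds below are uniform in the auxiliary variables. Replacing $Q$ by a multiple, we may assume that both side lengths of $\mathcal R_2$ divide $Q$.

Let $\chi=1_E/\mu(E)$, and let $h$ be $\chi$ times the sign of the average in the proposition. Thus $\int\chi=1$ and $\|\chi\|_\infty$ is moderate. Put
$$\chi_T=\mathbb E_{n\in I}T^{-a_n}\chi,\qquad\chi_S=\mathbb E_{n\in I}S^{-b_n}\chi,\qquad\Phi=\mathbb E_{n\in I}T^{-a_n}(h\,S^{b_n}g).$$
Lemma 2.2(a) with $P=L^{20}$ and Plancherel's theorem show that
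$$\|T^t\chi_T-\chi_T\|_2\ \ (|t|\le q)\quad\text{and}\quad\|S^t\chi_S-\chi_S\|_2\ \ (|t|\le M)\quad\text{are negligible}.\tag{4.1}$$

We have $|\Phi|\le\chi_T$ and $\int|\Phi|\ge\int f\Phi\ge\delta$. From now on we replace $f$ by
$$f=\Phi/(1+\chi_T).$$
Still $|f|\le1$, and by Cauchy–Schwarz
$$\int f\Phi\ge\delta^2/2.\tag{4.2}$$

The *row* of $f$ at $z\in\mathbb G$ is $\mathbf f(z)=(f(T^xz))_{x\in[q]}$, and similarly for other functions. We identify each window with $[L]$, so that it has its own set $\mathfrak K$ and its own libraries $\mathcal L_k$.

### Step 1. The library $\mathcal L_s$ does not predict $f$

*For every window $W$ and every map $\omega\mapsto\rho[\omega]$ from $\mathbb G$ to $\mathcal L_s$, the quantity*
$$\int\mathbb E_{\mathbf n\in W^s}\big\langle\mathbf f(z),\ \rho_{\mathbf n}[S^{-b'_{\mathbf n}}z]\,\mathbf f(z)\big\rangle\,d\mu(z)\tag{4.3}$$
*is negligible.*

Let $\pi$ be the law of $b'_{\mathbf n}$ on $[sM]$. Substitute $z=S^{b'_{\mathbf n}}\omega$, group the tuples by their sum, and bound one factor $f$ by $1$. This bounds (4.3) by
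$$\int\mathbb E_{x'\in[q]}\sum_y\pi(y)\,\big|\mathbb E_{x\in[q]}f(T^xS^y\omega)\,v_{\omega,x'}(x,y)\big|\,d\mu(\omega),$$
where $v_{\omega,x'}\in\mathcal V_1$.

By (2.7), $\sum_y\pi(y)^2\le C_1\Lambda/M$. The absolute values are at most $1$, so by Cauchy–Schwarz it suffices to prove negligibility with $y$ uniform in $[sM]$. By (4.1), we may then replace $f(T^xS^y\omega)$ by $\Phi(T^xS^y\omega)/(1+\chi_T(S^y\omega))$. It remains to bound
$$\mathbb E_{y\in[sM]}\big|\mathbb E_{x\in[q]}\Phi(T^xS^y\omega)\,v(x,y)\big|$$
uniformly in $\omega$ and $v\in\mathcal V_1$.

Let $\iota(y)$ be the sign of the inner average, and put
$$h'(x,y)=\iota(y)h(T^xS^y\omega),\qquad g'(x,y)=g_0(T^xS^y\omega).$$
The quantity to be bounded equals
$$|\mathcal R_1|^{-1}\,\mathbb E_{n\in I}(\mathcal C_{p_n+(0,1)}-\mathcal C_{p_n})(h',v,g').$$
By Lemma 2.2(b), this is $O(2^l\|\chi\|_\infty L^{-1/10})$, which is negligible.

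### Step 2. A first prediction of $f$

Although $\mu(E)$ may tend to zero, we shall obtain a prediction whose correlation with $f$ is bounded below.

Put $\gamma=1/(1+\chi_S)$ and $\Psi=\mathbb E_{n\in I}S^{-b_n}(h\,T^{a_n}f)$. Since $\int\Psi g=\int f\Phi$, (4.2) and Cauchy–Schwarz give
$$\int\gamma\Psi^2\ge\delta_1:=\delta^4/8.$$

For a window $W\subset I$, put
$$h_W=\gamma\,S^{-b_{n_W}}h,\qquad f_W=S^{-b_{n_W}}T^{a_{n_W}}f .$$
For $n\in W$, define
$$F_n=\mathbb E_{m\in I}T^{-a_m}\big(h\cdot S^{b_m-b'_n}(h_W\,T^{a'_n}f_W)\big),\qquad\Gamma_n=\mathbb E_{m\in I}T^{-a_m}\big(\chi\cdot S^{b_m-b'_n}|h_W|\big).$$
Then $|F_n|\le\Gamma_n$, and
$$\int fF_n=\int\Psi\cdot S^{-b_n'}\gamma\cdot S^{-b_n}(h\,T^{a_n}f),\qquad\int\Gamma_n=\int\chi_S\cdot S^{-b'_n}\gamma\cdot S^{-b_n}\chi .$$
By (4.1), we may replace $S^{-b'_n}\gamma$ by $\gamma$ with negligible error. Hence
$$\mathbb E_{n\in I}\int fF_n\ge\delta_1-o(1),\qquad\mathbb E_{n\in I}\int\Gamma_n=\int\gamma\chi_S^2+o(1)\le1+o(1).\tag{4.4}$$

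**Claim A.** $\displaystyle\mathbb E_{n\in I}\int\|\mathbf F_n(z)\|\,d\mu(z)\le1+o(1).$

We have
$$\|\mathbf F_n(z)\|\le\Gamma_n(z)+\big(\mathbb E_{t\in[q]}|T^t\Gamma_n(z)-\Gamma_n(z)|^2\big)^{1/2}.$$
So it suffices to show that $\mathbb E_{n\in W}\|T^t\Gamma_n-\Gamma_n\|_2^2$ is negligible for each $W$ and each $t\in[q]$. Put
$$\mathcal B(\phi)=(T^t-1)\,\mathbb E_{m\in I}T^{-a_m}(\phi\,S^{b_m}|h_W|),\qquad J(j)=\|\mathcal B(S^j\chi)\|_2^2 .$$
The quantity to be bounded is $\mathbb E_{n\in W}J(b_n')$.

Expanding the square writes $J(j)$ as a linear combination of integrals $\int S^j\phi\cdot\psi$. The coefficients have total absolute value at most $4$, and the functions $\phi,\psi$ do not depend on $j$ and have moderate sup norm. By Lemma 2.2(a),
$$\big\|(S^j-1)\,\mathbb E_{n\in W}S^{b_n'}\big\|_{L^2\to L^2}\le CL^{-1/10}\qquad(j\in[B]).$$
So, with negligible error, we may replace $J(b_n')$ by $\mathbb E_{j\in[B]}J(b_n'+j)$ inside the average over $n$.

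Put $\chi_k(x,y)=\chi(x,B\lfloor y/B\rfloor+k)$. The value $\mathcal B(\phi)(x,y)$ depends only on the values of $\phi$ at height $y$. Thus
$$\mathcal B(S^k\chi)(x,y)=\mathcal B(\chi_{k+(y\bmod B)})(x,y),$$
and therefore
$$\mathbb E_{j\in[B]}J(b_n'+j)\le2\,\mathbb E_{j\in[2B]}\|\mathcal B(\chi_{b_n'+j})\|_2^2 .$$

For $|\phi|\le1$,
$$\int\phi\,\mathcal B(\chi_k)=\mathbb E_{m\in I}\int\chi_k\cdot(T^{a_m-t}\phi-T^{a_m}\phi)\cdot S^{b_m}|h_W| .$$
Tile $\mathbb G$ by the grid of translates of $\mathcal R_2$. On each tile, $\mu(E)\chi_k$ is a translate of a member of $\mathcal V_2$. Lemma 2.2(b), with $P=L^{20}$ and the shift $(-t,0)$, shows that $\|\mathcal B(\chi_k)\|_1$ is negligible. Since $\|\mathcal B(\chi_k)\|_\infty$ is moderate, Claim A follows.

**Claim B.** *There are vectors $w(z,n)$ with $\|w(z,n)-\mathbf F_n(z)\|=o(1)$ uniformly, and a moderate $K$, with the following property. For each window $W\subset I$ there is a map $\omega\mapsto\kappa[\omega]\in\mathfrak K$ such that*
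$$w(z,n)^{\otimes2}\preceq K\,\kappa_n[S^{-b'_n}z]\qquad(n\in W).\tag{4.5}$$

Fix $W$, $\omega$ and a second window $W'\subset I$. For $m\in W'$ and $n\in W$, put
$$\phi_m(x)=\mu(E)\,1_{[q]}(x)\,h_W(T^{x-a_m}S^{b_m}\omega),\qquad\psi_m(x)=f_W(T^{x-a_m}S^{b_m}\omega),$$
$$\eta_n(x)=\mu(E)^{-1}h(T^{x-a_{n_{W'}}}S^{b_n'}\omega)\qquad(|x|<q).$$
Give functions on $(-q,q)$ the inner product $q^{-1}\sum_x$, and define a contraction $V_n$ into $\mathbb R^{[q]}$ by
$$V_n\eta(x)=\mathbb E_{m\in W'}\,\phi_m(x)\,\psi_m(x+a'_n)\,\eta(x-a'_m).$$
Then $\mathbf F_n(S^{b_n'}\omega)$ is the average of $V_n\eta_n$ over the windows $W'\subset I$. Also $\|\eta_n\|\le2\mu(E)^{-2}$.

Expanding the product gives
$$(V_nV_n^*)^sv(x)=\mathbb E_{\mathbf m\in(W')^{2s}}\,\phi_{\mathbf m}(x)\,\psi_{\mathbf m}(x+a_n')\,v(x+d_{\mathbf m}),\qquad d_{\mathbf m}=\sum_{i=1}^{2s}(-1)^ia'_{m_i},$$
where $\phi_{\mathbf m}$ and $\psi_{\mathbf m}$ are bounded by $1$ and do not depend on $n$. By (2.7), $d_{\mathbf m}$ takes any given value with probability at most $C_1\Lambda/q$. Hence
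$$\big((C_1\Lambda)^{-1}(V_nV_n^*)^s\big)_{n\in W}\in\mathfrak K .$$

Let $\lambda=\mu(E)^2/\log N$, and let $\Pi_n$ be the spectral projection of $V_nV_n^*$ onto $[\lambda^2,1]$. Then
$$\|V_n\eta_n-\Pi_nV_n\eta_n\|\le\lambda\|\eta_n\|=o(1),\qquad(\Pi_nV_n\eta_n)^{\otimes2}\preceq\|\eta_n\|^2\lambda^{-2s}(V_nV_n^*)^s .$$
Define $w(S^{b_n'}\omega,n)$ to be the average of $\Pi_nV_n\eta_n$ over $W'$. Claim B follows from (3.1) and the convexity of $\mathfrak K$.

**Conclusion of Step 2.** By (4.4) and the two claims, the mean of $\langle\mathbf f(z),w(z,n)\rangle$ over $\mathbb G\times I$ is at least $\delta_1-o(1)$, and the mean of $\|w\|$ is at most $1+o(1)$. Moreover $\sup\|w\|$ is moderate. Consequently the set
$$\mathcal E=\big\{(z,n):\langle\mathbf f(z),w(z,n)\rangle\ge\tfrac{\delta_1}4(1+\|w(z,n)\|)\big\}$$
has density $2\vartheta$ in $\mathbb G\times I$, with $1/\vartheta$ moderate.

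Fix a window $W$ such that $\mathcal E$ has density at least $2\vartheta$ in $\mathbb G\times W$. Put $\mathcal E_z=\{n\in W:(z,n)\in\mathcal E\}$. The set $\mathbb G'=\{z:|\mathcal E_z|\ge\vartheta L\}$ has measure at least $\vartheta$.

### Step 3. Composing predictions

Let $\Omega_k$ be the probability space obtained by choosing $z$ uniformly from $\mathbb G'$, and then $n_1,\dots,n_k$ independently and uniformly from $\mathcal E_z$. Its density with respect to the uniform measure on $\mathbb G\times W^k$ is at most $\vartheta^{-k-1}$.

Fix a nonprincipal ultrafilter on our sequence of $N$. Let $H_k$ be the ultraproduct of the spaces $L^2(\Omega_k;\mathbb R^{[q]})$. This is the Hilbert space of norm-bounded sequences modulo null sequences, with the limiting inner product. The natural inclusions and conditional expectations pass to these spaces. We define two kinds of subsets.

- $Z\subset H_1$ consists of the elements having a representative $u$ with
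$$u(z,n)^{\otimes2}\preceq K\,\kappa_n[S^{-b'_n}z]$$
for some moderate $K$ and some map $\kappa\colon\mathbb G\to\mathfrak K$.
- $Z_k\subset H_k$ consists of the elements having a representative $w$ with
$$w(z,\mathbf n)^{\otimes2}\preceq K\,\rho_{\mathbf n}[S^{-b'_{\mathbf n}}z]$$
for some moderate $K$ and some map $\rho\colon\mathbb G\to\mathcal L_k$.

By (3.1) and the convexity of $\mathfrak K$, the set $Z$ is a linear subspace. With $w$ as in Step 2, the element $w/(1+\|w\|)$ lies in $Z$, and its inner product with $\mathbf f\in H_0$ is at least $\delta_1/4$. So $\mathbf f$ is not orthogonal to $Z$.

**Claim C.** *Let $0\le k\le s$. If $\xi\in H_0$ is not orthogonal to $Z$, then it is not orthogonal to $Z_k$.*

For $k=0$, take $u\in Z$ with $\langle\xi,u\rangle\ne0$. Its conditional expectation given $z$ has entries bounded by $\sqrt K$. Rounding them to multiples of $\sqrt K/N$ shows that this conditional expectation lies in $Z_0$. Its inner product with $\xi$ is $\langle\xi,u\rangle\neq0$.

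Now assume the claim for some $k<s$, and let $\xi\in H_0$ be not orthogonal to $Z$. Let $u\ne0$ be the orthogonal projection of $\xi$ onto $\overline Z$, and let $\xi'\in H_0$ be the conditional expectation of $u$ given $z$.

Since $\langle\xi',\xi\rangle=\|u\|^2$, we have $\xi'\ne0$. Hence $\langle\xi',u\rangle=\|\xi'\|^2>0$, and $\xi'$ is not orthogonal to $Z$. By the induction hypothesis there is $w\in Z_k$ with $\theta:=\langle\xi',w\rangle\ne0$.

Write points of $\Omega_{k+1}$ as $(z,\mathbf n,n)$. View $w$ as a function of $(z,\mathbf n)$ and $u$ as a function of $(z,n)$. Conditional independence gives $\langle u,w\rangle=\theta$. Choose $u'\in Z$ with
$$\|u-u'\|\,\|w\|\le|\theta|/3.$$
We shall construct $\hat w\in Z_{k+1}$ such that
$$\|\hat w\|\le\|w\|,\qquad\langle u',w-\hat w\rangle=0,\qquad\mathbb E(\hat w\mid z,n)\in Z.\tag{4.6}$$
This completes the induction. Indeed, $\xi-u\perp Z$ gives $\langle\xi,\hat w\rangle=\langle u,\hat w\rangle$, and
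$$|\langle u,\hat w\rangle-\theta|=|\langle u-u',\hat w-w\rangle|\le2|\theta|/3.$$

*Construction of $\hat w$.* Let $\kappa$ and $\rho$ be the maps associated with $u'$ and $w$, with a common moderate $K\ge1$. Put
$$R=\lceil K^2\vartheta^{-k-2}\log N\rceil .$$
This is moderate, so $R\le R_*$ for large $N$. For $\omega\in\mathbb G$ and $\mathbf n\in W^k$, set
$$\hat\kappa[\omega,\mathbf n]=\operatorname{Pred}_\varsigma\big((\rho_{\mathbf n}[S^{b'_m}\omega])_{m\in W}\big)\in\mathfrak K .$$
Choose a single seed $\varsigma$ for which the maximum in (3.2), averaged over uniform $(\omega,\mathbf n)$, is at most $C/R$. Given $(z,\mathbf n,n)$, put
$$\omega=S^{-b'_{\mathbf n}-b'_n}z,\qquad G=(\mathrm{Id}+R\hat\kappa_n[\omega,\mathbf n])^{-1},\qquad\hat w=(\mathrm{Id}-G)\,w(z,\mathbf n).$$

Clearly $\|\hat w\|\le\|w\|$. Since $(\mathrm{Id}-G)^2\preceq\mathrm{Id}-G\preceq R\hat\kappa_n[\omega,\mathbf n]$, we have
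$$\hat w^{\otimes2}\preceq KR\,\hat\kappa_n[\omega,\mathbf n].\tag{4.7}$$
For fixed $\omega$, the array $(\mathbf n,n)\mapsto\hat\kappa_n[\omega,\mathbf n]$ belongs to $\mathcal L_{k+1}$ by definition. So $\hat w\in Z_{k+1}$.

Next, (3.1) and (4.7) give
$$\mathbb E(\hat w\mid z,n)^{\otimes2}\preceq KR\,\vartheta^{-k}\,\bar\kappa_n[S^{-b_n'}z],\qquad\text{where}\quad\bar\kappa[\omega']=\mathbb E_{\mathbf n\in W^k}\,\hat\kappa[S^{-b'_{\mathbf n}}\omega',\mathbf n]\in\mathfrak K .$$
This is the third assertion of (4.6).

Finally, $w-\hat w=Gw$, and pointwise
$$\langle u'(z,n),Gw(z,\mathbf n)\rangle^2\le K^2\operatorname{tr}\big(\kappa_n[S^{b'_{\mathbf n}}\omega]\;G\;\rho_{\mathbf n}[S^{b'_n}\omega]\;G\big).$$
For fixed $(\omega,\mathbf n)$, the family $\kappa[S^{b'_{\mathbf n}}\omega]$ is a single element of $\mathfrak K$. The change of variables $(z,\mathbf n,n)\mapsto(\omega,\mathbf n,n)$ preserves the uniform measure. By the choice of seed, the mean of the left side over $\Omega_{k+1}$ is therefore at most
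$$CK^2\vartheta^{-k-2}/R=o(1).$$
This gives the second assertion of (4.6) and proves Claim C.

### The contradiction

By Claim C, $\langle\mathbf f,w\rangle\ne0$ for some $w\in Z_s$. But pointwise
$$\langle\mathbf f(z),w(z,\mathbf n)\rangle^2\le K\big\langle\mathbf f(z),\rho_{\mathbf n}[S^{-b'_{\mathbf n}}z]\,\mathbf f(z)\big\rangle .$$
The mean of the right side over $\Omega_s$ is at most $K\vartheta^{-s-1}$ times (4.3), which tends to $0$. So $\langle\mathbf f,w\rangle=0$, a contradiction. ∎

## 5. Proof of Theorem 1.1

Keep the realization fixed in Section 4. It does not depend on any dynamical system. Let $T,S$ be commuting measure-preserving maps of $(X,\mu)$. We may assume that all functions are real and that $|f|\le1$.

**Coboundaries.** Let $g=Sg_0-g_0$ with $|g_0|\le1/2$. Take an even $Q>2(a_{2N}+b_{2N}+1)$. For each $x\in X$, apply Proposition 4.1 to the functions
$$(i,j)\mapsto f(T^iS^jx),\qquad(i,j)\mapsto g_0(T^iS^jx)\qquad(0\le i,j<Q).$$
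There is no wrap-around when $i,j<Q/2$. Integrating in $x$ gives
$$\mu\big\{|\mathbb E_{n\in I}T^{a_n}f\cdot S^{b_n}g|>\delta\big\}\le4N^{-c}.$$

This is summable over powers $N$ of $2$. Hence, almost everywhere and for every $l$, the averages over the intervals $I$ tend to $0$. Any initial segment of the integers is a union of such intervals, apart from a proportion at most $2^{-l}+o(1)$. Letting $l\to\infty$ shows that (1.1) tends to $0$ almost everywhere. By scaling, this holds for every bounded $g_0$.

**Error terms.** This part follows the classical argument for single random averages [1]. We claim that for bounded $\phi\ge0$,
$$\limsup_{N'\to\infty}\frac1{N'}\sum_{n\le N'}S^{b_n}\phi\le C\,\mathbb E(\phi\mid\mathcal I(S))\quad\text{almost everywhere}.\tag{5.1}$$

By Lemma 2.2(a) and Herglotz's theorem,
$$\big\|\mathbb E_{n\in(N,2N]}S^{b_n}\big(\phi-\mathbb E_{t\in[B\Lambda]}S^t\phi\big)\big\|_2\le CL^{-4}\|\phi\|_2 .$$
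This is summable over $N$, so the function inside the norm tends to $0$ almost everywhere. By Lemma 2.1(i), the law of $b_n+t$ is supported in $[0,CNB]$ and has atoms of size $O(1/(NB))$. Birkhoff's theorem now gives the bound in (5.1) for averages over $(N,2N]$, and summing over dyadic intervals gives (5.1). The same holds for $(a_n)$ and $T$.

**Conclusion.** Put $\tilde g=\mathbb E(g\mid\mathcal I(S))$. By the mean ergodic theorem,
$$g=\tilde g+(Sg_0-g_0)+g_1,$$
with $g_0,g_1$ bounded and $\|g_1\|_1$ arbitrarily small. The two preceding parts give
$$\int\limsup_{N'\to\infty}\Big|\frac1{N'}\sum_{n\le N'}T^{a_n}f\cdot(S^{b_n}g-\tilde g)\Big|\,d\mu\le C\|g_1\|_1 .$$
So the limit superior vanishes almost everywhere.

It remains to show that $\frac1{N'}\sum_{n\le N'}T^{a_n}f\to\mathbb E(f\mid\mathcal I(T))$ almost everywhere. For a coboundary $Tf_0-f_0$ with $f_0$ bounded, Lemma 2.2(a) with $t=(1,0)$ shows that the average over each interval $I$ has $L^2$ norm $O(L^{-4})$. As above, the full averages then tend to $0$ almost everywhere. The general case follows from the same decomposition and the analogue of (5.1) for $(a_n)$. ∎
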